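\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\type}{type}

\begin{document}

\title[Maximal Estimates Imply Subellipticity]{Maximal Estimates for the $\bar\partial$-Neumann Problem Imply Finite Type and Subellipticity}
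\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal estimate for the $\bar\partial$-Neumann problem leaves one derivative uncontrolled, and to recover a fraction of that derivative one normally assumes in addition that the boundary has finite type. We show that this assumption is superfluous for $(0,q)$-forms with $1\leq q\leq n-2$. A smooth bounded domain in $\mathbb C^n$, pseudoconvex or not, that admits maximal estimates in such a degree has finite commutator type. It satisfies a subelliptic estimate whose order depends only on $n$ and the constant in the maximal estimate. In particular, if $n\geq 3$ and the Levi eigenvalues of a smooth bounded pseudoconvex domain are comparable with ratio at most $\Lambda$, then the domain has type at most $2\lfloor\Lambda\rfloor$, and this bound is attained. The conclusions fail for $q=n-1$.
\end{abstract}
\maketitle

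\section{Introduction}

There are two standard substitutes for the elliptic estimate that the $\bar\partial$-Neumann problem lacks. A subelliptic estimate controls a fraction of a derivative in all directions. A maximal estimate (Definition \ref{defn:maximal}) controls a full derivative in the complex tangential directions and in all directions of type $(0,1)$, and asks for nothing in the remaining direction. In $\C^2$ every smooth pseudoconvex domain admits maximal estimates, even if part of its boundary is Levi-flat, so the second property does not imply the first. Our purpose is to show that this is peculiar to forms of degree $n-1$.

On pseudoconvex domains, Derridj \cite{Derr78} ($q=1$) and Ben Moussa \cite{Ben00} proved that maximal estimates hold on $(0,q)$-forms precisely when every sum of $q$ eigenvalues of the Levi-form is comparable to the trace. Grigis and Rothschild \cite{GrRo88} studied the corresponding estimates for $\Box_b$. Harrington and Raich \cite{HaRa24} took up the $\bar\partial$-Neumann problem without pseudoconvexity. They found a necessary condition on the eigenvalues and several sufficient conditions, and they showed that maximal estimates are equivalent to $Z(q)$ wherever the Levi-form is not zero. Since $Z(q)$ gives a subelliptic estimate of order $\frac12$ \cite{FoKo72}, what remains to be understood is the set on which the Levi-form vanishes. One of the aims stated in \cite{HaRa24} was to learn from maximal estimates about the $L^2$ theory of $\bar\partial$ on non-pseudoconvex domains, where even closed range is in question.

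So far, a gain in regularity has been extracted from maximal estimates by assuming finite type as well; see \cite{Derr78} and Koenig \cite{Koe02}. The bracket condition is likewise a hypothesis in the general theory of maximal hypoellipticity \cite{AMY22,Str26}. Without that assumption, the closest results known to us concern pseudoconvex domains. \c{C}elik, \c{S}ahuto\u{g}lu, and Straube \cite{CSS20} showed that if a convex domain admits maximal estimates on $(0,q)$-forms, then its boundary contains no $q$-dimensional varieties away from the closure of those of dimension $n-1$. They also showed that, under maximal estimates, compactness and subellipticity descend from degree $n-1$ to degree $q$. Liu and Straube \cite{LiSt22} proved global regularity under maximal estimates when the Diederich--Forn\ae ss index equals one.

We prove in Theorem \ref{thm:global} that, for $1\leq q\leq n-2$, every smooth bounded domain with maximal estimates on $(0,q)$-forms has finite commutator type and satisfies a subelliptic estimate. No assumption is made on the signs of the eigenvalues. Closed range, compactness, and local and global regularity all follow. Thus, in these degrees and for bounded domains in $\C^n$, the finite type hypothesis in \cite{Koe02} and the hypothesis on the index in \cite{LiSt22} may be omitted, and the equivalent properties in \cite{CSS20} always hold. Theorem \ref{thm:sharp} gives a sharp bound for the type on a class of domains that includes all pseudoconvex domains with maximal estimates in these degrees.

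Behind this is a local statement, Theorem \ref{thm:local}, which is a strong unique continuation theorem for a boundary that is only assumed to be smooth: a point of sufficiently high type lies on a complex hypersurface in the boundary, and infinite type propagates along complex tangential curves. There is a precedent in real variables, where the Hessian of a convex function with quasiconformal gradient has a doubling property; see Kovalev, Maldonado, and Wu \cite{KMW07}. We have no positivity to work with, and we argue from the estimate itself.

Here is the idea. Near a point of high type there are functions on the boundary that vary on a scale $r$ in the complex tangential directions, although the measure of their support is a high power of $r$. We show that $r$ can be doubled at the cost of multiplying that measure by a fixed constant (Proposition \ref{prop:doubling}). If this were false, the least energy of such a function would stay nearly constant while the permitted measure ran through a long range. From a near minimizer we construct a limiting Hilbert space on which the complex tangential derivatives $\nabla_a$ commute in the weak sense
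\[
 (\nabla_a g,\nabla_b h)=(\nabla_b g,\nabla_a h).
\]
This is not yet a contradiction, since the coordinate derivatives on $W^{1,2}_0$ of any open set have the same property. The maximal estimate and $\dbar_b^2=0$ provide a second identity, which says that the resolvent sends exact forms to closed forms. It carries information only when a tangential $(0,q-1)$-form has room for two more differentials, that is, when $q\leq n-2$. In Section \ref{sec:identity} we show that the two identities force the derivatives to commute with the resolvent. The limiting energy can then be computed, and it has the wrong value.

The argument is by contradiction, so our bound for the type is not explicit outside the setting of Theorem \ref{thm:sharp}.

\section{Definitions and Key Results}

Throughout, smooth means $C^\infty$. We use the Euclidean metric in which $dz_1,\ldots,dz_n$ are orthonormal, and we write $\lambda_1\leq\cdots\leq\lambda_{n-1}$ for the eigenvalues of the Levi-form. Vector fields act on forms coefficientwise, and
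\[
 Q(u)=\norm{\dbar u}^2_{L^2(\Omega)}+\norm{\dbar^*u}^2_{L^2(\Omega)}.
\]

\begin{defn}\label{defn:maximal}
Let $\Omega\subset\C^n$ be a domain with smooth boundary. Then $\Omega$ admits a \emph{maximal estimate on $(0,q)$-forms with constant $A$} near $p\in\partial\Omega$ if the following holds. For every smooth orthonormal frame $W_1,\ldots,W_n$ of $(1,0)$ vector fields near $p$ with $W_1,\ldots,W_{n-1}$ tangent to $\partial\Omega$, there are a neighborhood $U$ of $p$ and a constant $B$ such that
\begin{equation}\label{eq:maximal}
 \sum_{j=1}^n\norm{\overline W_ju}^2_{L^2(\Omega)}+\sum_{j=1}^{n-1}\norm{W_ju}^2_{L^2(\Omega)}\leq A\,Q(u)+B\norm{u}^2_{L^2(\Omega)}
\end{equation}
for all $u\in C^1_{0,q}(\overline\Omega)\cap\dom\dbar^*$ with support in $\overline\Omega\cap U$.
\end{defn}

By \cite[Section 4]{HaRa24}, it is enough to check one frame, at the cost of an arbitrarily small increase in $A$. If $\Omega$ is bounded and admits a maximal estimate near each boundary point, then by compactness one constant serves for all points.

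Let $H\subset T(\partial\Omega)$ be the bundle of real parts of vectors in $T^{1,0}(\partial\Omega)$. The \emph{commutator type}, $\type(p)$, is the least $k$ such that brackets of at most $k$ smooth sections of $H$ span $T_p(\partial\Omega)$; it is $\infty$ if there is no such $k$. Bloom and Graham \cite{BlGr77} proved that $\type(p)$ is also the supremum of the orders of contact with $\partial\Omega$ at $p$ of nonsingular complex hypersurfaces. The points of infinite type form a closed set. On a bounded domain, a \emph{subelliptic estimate of order $\epsilon$} on $(0,q)$-forms is an inequality
\[
 \norm{u}^2_{W^{\epsilon,2}(\Omega)}\leq B\left(Q(u)+\norm{u}^2_{L^2(\Omega)}\right),\qquad u\in L^2_{0,q}(\Omega)\cap\dom\dbar\cap\dom\dbar^*.
\]

Our main result is the following.

\begin{thm}\label{thm:global}
For every $n\geq3$ and $A>0$ there is an integer $N=N(n,A)$ with the following property. Let $\Omega\subset\C^n$ be a bounded domain with smooth boundary and let $1\leq q\leq n-2$. If $\Omega$ admits a maximal estimate on $(0,q)$-forms with constant $A$ near every boundary point, then every boundary point has commutator type at most $N$, and $\Omega$ satisfies a subelliptic estimate of order $1/N$ on $(0,q)$-forms.
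\end{thm}

By Rellich's lemma and the theorems of H\"ormander \cite[Section 1.1]{Hor65} and Kohn and Nirenberg \cite{KoNi65}, the subelliptic estimate has the usual consequences.

\begin{cor}\label{cor:regularity}
Under the hypotheses of Theorem \ref{thm:global}, $\dbar$ has closed range in $L^2_{0,q}(\Omega)$ and in $L^2_{0,q+1}(\Omega)$, and the space of harmonic $(0,q)$-forms is finite dimensional. The $\dbar$-Neumann operator on $(0,q)$-forms is compact, and it maps $W^{s,2}$ to $W^{s+2/N,2}$ for every $s\geq0$.
\end{cor}

Theorem \ref{thm:global} is a consequence of a local result, with the same $N$.

\begin{thm}\label{thm:local}
Let $\Omega\subset\C^n$ be a domain with smooth boundary, let $\Gamma\subset\partial\Omega$ be open, and let $1\leq q\leq n-2$. Suppose that $\Omega$ admits a maximal estimate on $(0,q)$-forms with constant $A$ near every point of $\Gamma$. Let $\Sigma$ be the set of points of infinite commutator type in $\Gamma$. Then:
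\begin{enumerate}
\item every point of $\Gamma\setminus\Sigma$ has type at most $N(n,A)$;
\item an integral curve in $\Gamma$ of a smooth section of $H$ is contained in $\Sigma$ if it meets $\Sigma$;
\item every point of $\Sigma$ lies on a germ of a nonsingular complex hypersurface contained in $\Sigma$.
\end{enumerate}
\end{thm}

Combining these results with known sufficient conditions for maximal estimates, we obtain a theorem whose hypotheses involve only the Levi-form.

\begin{thm}\label{thm:sharp}
Let $\Omega\subset\C^n$ be a bounded domain with smooth boundary and let $1\leq q\leq n-2$. Suppose that either
\begin{enumerate}
\item for some $A>0$,
\begin{equation}\label{eq:cone}
 \sum_{j=1}^q\lambda_j\geq\frac1A\sum_{j=1}^{n-1}|\lambda_j|\quad\text{on }\partial\Omega,
\end{equation}
in which case we set $k=\lfloor qA\rfloor-n+2$; or
\item for some $\Lambda\geq1$, we have $\lambda_1\geq0$ and $\lambda_{n-1}\leq\Lambda\lambda_1$ on $\partial\Omega$, in which case we set $k=\lfloor\Lambda\rfloor$.
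\end{enumerate}
Then every boundary point has commutator type at most $2k$, and $\Omega$ satisfies a subelliptic estimate of order $1/(2k)$ on $(0,q)$-forms.
\end{thm}

On pseudoconvex domains, \eqref{eq:cone} is the condition of Derridj and Ben Moussa. Taking $q=n-2$, we see that a smooth bounded pseudoconvex domain has finite commutator type as soon as its two largest Levi eigenvalues are comparable. In case (2) we may take $q=1$. Then the D'Angelo type is at most $2\lfloor\Lambda\rfloor$ by Catlin's theorem \cite{Cat83}. The Bergman projection is globally regular, so by Bell's theorem \cite{Bel81} every biholomorphism from $\Omega$ to a smooth bounded pseudoconvex domain extends smoothly to the boundary.

\section{Reduction to the Boundary}\label{sec:boundary}

Set $m=n-1\geq2$, and fix $1\leq q\leq m-1$. Suppose that $\Omega$ admits a maximal estimate on $(0,q)$-forms with constant $A$ near $p$. Constants denoted by $C$ are independent of $\Omega$ and $p$, while those denoted by $K$ may depend on them and on cutoff functions attached to them.

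Choose unitary affine coordinates $(z,w)\in\C^m\times\C$ centered at $p$ in which $\Omega$ is given near $p$ by $\im w>\varphi(z,\re w)$, where $\varphi\in C^\infty_0(\C^m\times\R)$ vanishes to second order at $0$. We use $(z,s)$, with $s=\re w$ and $z_j=x_j+ix_{m+j}$, as coordinates on the whole graph of $\varphi$. Its tangential $(1,0)$ vector fields are spanned by
\[
 L_j=\frac{\partial}{\partial z_j}+a_j\frac{\partial}{\partial s},\qquad a_j=\frac{i\varphi_{z_j}}{1-i\varphi_s},
\]
and in this basis the Levi-form has the matrix
\begin{equation}\label{eq:levi}
 \varphi_{z_j\bar z_k}+a_j\varphi_{s\bar z_k}+\bar a_k\varphi_{z_js}+a_j\bar a_k\varphi_{ss}.
\end{equation}
Write $2L_j=X_j-iX_{m+j}$. Then $X_a=\partial_{x_a}+\alpha_a\partial_s$, where $\alpha_a\in C_0^\infty$ is real and vanishes at $0$. Let $X=(X_1,\ldots,X_{2m})$ and $D=-i\partial_s$. Unmarked norms and inner products are those of $L^2(\R^{2m+1})$ with Lebesgue measure.

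Let $\Lambda^q$ be the space with orthonormal basis $d\bar z^I$, where $I\subset\{1,\ldots,m\}$ and $|I|=q$. We let $\dbar_b=\sum_jd\bar z_j\wedge\bar L_j$ act on $L^2\otimes\Lambda^q$ with its maximal domain, and we put $Q_b(\gamma)=\|\dbar_b\gamma\|^2+\|\dbar_b^*\gamma\|^2$. The bracket $[\bar L_j,\bar L_k]$ is a multiple of $\partial_s$ that annihilates $s+i\varphi$, so it vanishes and $\dbar_b^2=0$. If $\iota_j$ is the adjoint of $d\bar z_j\wedge{}$, then $\dbar_b^*=-\sum_j\iota_jL_j$ up to a bounded operator. By Friedrichs' lemma, $C^\infty_0$ is dense in $\dom\dbar_b\cap\dom\dbar_b^*$ and in $\{g:g,Xg\in L^2\}$ for the graph norms.

We will need only Fourier multipliers in the single variable $s$.

\begin{lem}\label{lem:commutator}
Let $\sigma$ be a $C^1$ function on $\R\setminus\{0\}$, with values in a Hilbert space, such that $|\sigma(\xi)|+|\xi\sigma'(\xi)|\leq\beta$. Let $\chi\in C^\infty_0(\R^{2m+1})$. Then $[X_a,\sigma(D)]$ and $[\chi,D\sigma(D)]$ are bounded in $L^2$, with norms at most $K\beta$.
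\end{lem}

\begin{proof}
Treating the cases $|\xi-\xi'|\geq|\xi'|/2$ and $|\xi-\xi'|<|\xi'|/2$ separately, we find
\[
 |\xi'|\,|\sigma(\xi)-\sigma(\xi')|\leq4\beta|\xi-\xi'|,\qquad|\xi\sigma(\xi)-\xi'\sigma(\xi')|\leq5\beta|\xi-\xi'|.
\]
After a Fourier transform in $s$, the two commutators are therefore dominated by convolution with $C\beta|\xi\hat\alpha_a(z,\xi)|$ and $C\beta|\xi\hat\chi(z,\xi)|$. These are integrable in $\xi$, uniformly in $z$.
\end{proof}

The next lemma is the only place in the proof of Theorem \ref{thm:local} where we use \eqref{eq:maximal}. Passing from a domain to the positive frequencies on its boundary is a familiar technique; see Kohn \cite{Koh02} and Khanh \cite{Kha17}. Let $\Pi^+=1_{(0,\infty)}(D)$.

\begin{lem}\label{lem:boundary}
There is $\zeta\in C^\infty_0(\R^{2m+1})$, with $0\leq\zeta\leq1$ and $\zeta=1$ near $0$, such that
\begin{equation}\label{eq:boundary}
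 \norm{\Pi^+X(\zeta\gamma)}^2\leq C\,Q_b(\gamma)+K\norm{\gamma}^2\quad\text{for all }\gamma\in C^\infty_0\otimes\Lambda^q,
\end{equation}
where $C$ depends only on $n$ and $A$.
\end{lem}

\begin{proof}
The map $(z,s,y)\mapsto(z,s+i\varphi+iy(1+i\varphi_s))$ identifies a neighborhood of $0$ in $\{y\geq0\}$ with a neighborhood of $p$ in $\overline\Omega$. On $y=0$ the field $\partial_y+D$ annihilates $z$ and $w$, so together with the $\bar L_j$ it spans $T^{0,1}$ there. Take a frame as in Definition \ref{defn:maximal} that equals the coordinate frame at $p$, with dual frame $\omega_1,\ldots,\omega_n$. Then
\[
 W_j\equiv L_j,\quad\overline W_j\equiv\bar L_j\quad(1\leq j\leq m),\qquad\overline W_n\equiv0,
\]
modulo smooth multiples of $\partial_y+D$ and $yD$, and combinations of the $X_a$ whose coefficients vanish at the origin.

Let $u=\sum u_I\,d\bar z^I$ be a smooth $\Lambda^q$-valued function on $\{y\geq0\}$, and let $\norm{\cdot}_+$ be the $L^2$ norm on this half-space. If $u$ is supported close enough to $0$, we apply \eqref{eq:maximal} to $\sum u_I\bar\omega^I\in\dom\dbar^*$ and absorb the small multiples of $\norm{Xu}_+^2$. This gives
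\[
 \norm{Xu}_+^2\leq C\int_0^\infty Q_b(u)\,dy+K\left(\norm{(\partial_y+D)u}_+^2+\norm{yDu}_+^2+\norm{u}_+^2\right).
\]
With no restriction on the support, the ellipticity of the Dolbeault complex in $z$ gives $\norm{Xu}^2\leq CQ_b(u)+K(\norm{Du}^2+\norm{u}^2)$ for each $y$. Split $u$ by a cutoff $\chi(z,s)\chi_1(y)$, where $\chi$ and $\chi_1$ have small supports and equal $1$ near $0$. Since $|1-\chi_1|\leq Ky$, we obtain
\begin{multline}\label{eq:half_space}
 \norm{Xu}_+^2\leq C\int_0^\infty Q_b(u)\,dy\\
 +K\left(\norm{(\partial_y+D)u}_+^2+\norm{yDu}_+^2+\norm{(1-\chi)Du}_+^2+\norm{u}_+^2\right)
\end{multline}
for every smooth $u$ whose derivatives of all orders lie in $L^2$.

Choose $\zeta$ with $\chi\zeta=\zeta$. Let $\sigma(\xi)\in L^2(0,\infty)$ be the function $y\mapsto\sqrt{2\xi}e^{-y\xi}$ if $\xi>0$, and $0$ if $\xi<0$. For $\xi>0$ we have $|\sigma|=1$ and $|\xi\sigma'|=\frac12$. Take $u=\sigma(D)\zeta\gamma$. Then $(\partial_y+D)u=0$ and $\norm{yDu}_++\norm{u}_+\leq2\norm{\gamma}$. Moreover $(1-\chi)Du=[D\sigma(D),\chi]\zeta\gamma$. Lemma \ref{lem:commutator} bounds this term, and it allows us to commute $\sigma(D)$ with $X$, $\dbar_b$, and $\dbar_b^*$. Hence \eqref{eq:half_space} implies \eqref{eq:boundary}.
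\end{proof}

\section{A Commutation Identity}\label{sec:identity}

In the model for the following lemma, $J$ is the inclusion of $W^{1,2}(\R^{2m})$ in $L^2(\R^{2m})$ and $\nabla_a=\partial_{x_a}$. There $J^*=(1-\Delta)^{-1}$, and the conclusion says that derivatives commute with the resolvent. We do not assume that $J$ is injective.

\begin{lem}\label{lem:identity}
Let $m\geq2$, and let $J,\nabla_1,\ldots,\nabla_{2m}:\cS_0\to\cH_0$ be bounded operators between complex Hilbert spaces. Set $Z_j=\nabla_j-i\nabla_{m+j}$ and $\bar Z_j=\nabla_j+i\nabla_{m+j}$. Assume that, for all indices:
\begin{enumerate}
\item $J^*J+\sum_a\nabla_a^*\nabla_a=I$ and $\nabla_a^*J=-J^*\nabla_a$;
\item $\nabla_a^*\nabla_b=\nabla_b^*\nabla_a$;
\item $\bar Z_kZ_j^*=\bar Z_jZ_k^*$;
\item for each $\xi\in\C^m$ there are an invertible operator on $\cS_0$ and a unitary operator on $\cH_0$, both denoted by $T_\xi$, with
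\[
 JT_\xi=T_\xi J,\qquad\bar Z_jT_\xi=T_\xi(\bar Z_j+\xi_jJ),\qquad Z_jT_\xi=T_\xi(Z_j-\bar\xi_jJ).
\]
\end{enumerate}
Then $\nabla_aJ^*=-J\nabla_a^*$ for $1\leq a\leq2m$.
\end{lem}

\begin{proof}
Let $R_j=JZ_j^*+\bar Z_jJ^*$. Its real and imaginary parts are the self-adjoint operators $J\nabla_a^*+\nabla_aJ^*$ with $a=j$ and $a=m+j$, so we must show that $R_j=0$. By (1) and (2),
\begin{equation}\label{eq:flat_complex}
 \bar Z_j^*\bar Z_k=Z_k^*Z_j,\qquad\sum_j\bar Z_j^*\bar Z_j=\sum_jZ_j^*Z_j=I-J^*J.
\end{equation}
Let $P=\sum_k\bar Z_k\bar Z_k^*$. From \eqref{eq:flat_complex} and (3) we get
\[
 P^2=\sum_{k,l}\bar Z_kZ_l^*Z_k\bar Z_l^*=\sum_{k,l}\bar Z_lZ_k^*Z_k\bar Z_l^*,
\]
and therefore
\begin{equation}\label{eq:P}
 P-P^2=\sum_l(J\bar Z_l^*)^*(J\bar Z_l^*).
\end{equation}
In particular, $0\leq P\leq I$.

On $\cS_0$, put
\[
 G_\xi=T_\xi^*T_\xi=J^*J+\sum_l(\bar Z_l+\xi_lJ)^*(\bar Z_l+\xi_lJ).
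\]
Inserting $I=T_\xi G_\xi^{-1}T_\xi^*$ between the factors in (3), we see that
\[
 (\bar Z_k+\xi_kJ)\,G_\xi^{-1}\,(Z_j^*-\xi_jJ^*)
\]
is symmetric in $j$ and $k$. So is its derivative $\partial/\partial\xi_l$ at $\xi=0$, which is
\begin{multline*}
 \delta_{kl}JZ_j^*-\bar Z_k\bar Z_l^*JZ_j^*-\delta_{jl}\bar Z_kJ^*\\
 =(\delta_{kl}-\bar Z_k\bar Z_l^*)R_j-(\delta_{kl}\bar Z_j+\delta_{jl}\bar Z_k)J^*+\bar Z_kZ_j^*Z_lJ^*.
\end{multline*}
The last two terms are symmetric in $j$ and $k$, and hence
\[
 (\delta_{kl}-\bar Z_k\bar Z_l^*)R_j=(\delta_{jl}-\bar Z_j\bar Z_l^*)R_k.
\]
Set $l=k$ and sum over $k$. With $Y=\sum_k\bar Z_k^*R_k$, the result is $(m-P)R_j=R_j-\bar Z_jY$. Multiplying by $R_j^*$ and summing over $j$ gives
\[
 (m-2)\sum_jR_j^*R_j+\sum_jR_j^*(I-P)R_j+Y^*Y=0.
\]
All terms are non-negative because $m\geq2$. Thus $(I-P)R_j=0$, and \eqref{eq:P} implies that $J\bar Z_l^*R_j=0$ for all $j$ and $l$.

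The hypotheses are preserved when $Z_j$ and $\bar Z_j$ are interchanged for all $j$: take adjoints in (3), and replace $\xi$ by $-\bar\xi$ in (4). This replaces $R_j$ by $R_j^*$. So we also have $JZ_l^*R_j^*=0$, that is, $R_jZ_lJ^*=0$. Consequently
\[
 R_jR_j^*R_j=R_j(Z_jJ^*+J\bar Z_j^*)R_j=0,
\]
and so $R_j=0$.
\end{proof}

\section{Functions with Small Support}\label{sec:ground}

We return to the setting of Section \ref{sec:boundary}. To localize at a given scale, we use a bounded potential with an explicit ground state. On $\R^{2m}=\C^m$, let
\[
 \Phi(x)=7m\sqrt{1+|x|^2},\qquad\kappa_0=14m^2,\qquad V=\sum_a\Phi_a^2-\Delta\Phi+\kappa_0,
\]
where subscripts on $\Phi$ and $V$ denote partial derivatives. The Hessian of $\Phi$ is positive definite. Since
\[
 \Delta\Phi=7m\left((2m-1)(1+|x|^2)^{-1/2}+(1+|x|^2)^{-3/2}\right),
\]
$V$ increases from $0$ to $63m^2$ as $|x|$ goes from $0$ to $\infty$. The positive function $e^{-\Phi}$ is an eigenfunction of $-\Delta+V$ with eigenvalue $\kappa_0<63m^2$. Hence $\kappa_0$ is the bottom of the spectrum, and it is simple and isolated.

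Given $0<r\leq1$, we write $\nabla=rX$. A function $\phi$ on $\R^{2m}$ will act on functions of $(z,s)$ as multiplication by $\phi(z/r)$, so that $[\nabla_a,\phi]=\partial_{x_a}\phi$. Let
\[
 \norm{g}_S^2=\norm{g}^2+\norm{\nabla g}^2,\qquad\cE_r(g)=\norm{\nabla g}^2+(Vg,g),\qquad G(t)=\{|z|<t,\ |s|<t^2\}.
\]
Call a real Lipschitz function $F$ \emph{$(t,v)$-admissible} if $\supp F$ is a compact subset of $G(t)$ of measure less than $v$. Define
\[
 \kappa(r,v)=\inf\left\{\cE_r(F):\norm{F}=1,\ F\text{ is $(r^{3/4},v)$-admissible}\right\}.
\]
By mollification, infima of this kind may be taken over smooth functions. The following doubling property is the main step in the paper.

\begin{prop}\label{prop:doubling}
Let $0<\eta\leq1$. There is $C_\eta\geq1$, depending only on $n$, $A$, and $\eta$, and there is $0<r_\eta\leq1$, depending also on $\Omega$ and $p$, such that for $0<r\leq r_\eta$ and $0<v\leq r^{4n}$,
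\[
 \kappa(r/2,v)\leq\kappa_0+1\quad\Longrightarrow\quad\kappa(r,C_\eta v)\leq\kappa_0+\eta.
\]
\end{prop}

The proof occupies this section and the next. Suppose that the proposition fails for some $n$, $q$, $A$, and $\eta$. Then for every integer $\nu\geq2$ there is a pair $(\Omega,p)$ for which
\begin{equation}\label{eq:failure}
 v\leq r^{4n},\qquad\kappa(r/2,v)\leq\kappa_0+1,\qquad\kappa(r,\nu^\nu v)>\kappa_0+\eta
\end{equation}
has solutions with $r$ arbitrarily small. From now on the constants $K$ may depend on $\nu$ as well as on this pair, but not on $r$ or $v$. Only finitely many of them occur. We may therefore choose a solution $(r,v)$ of \eqref{eq:failure} for each $\nu$ in such a way that
\begin{equation}\label{eq:small}
 Kr^{1/(4n)}\to0\quad\text{for each of the constants }K,
\end{equation}
and such that $\zeta=1$ on $G(r^{3/4})$. All objects below are sequences indexed by $\nu$, and we suppress the index. Limits, and the symbols $O(1)$ and $o(1)$, refer to $\nu\to\infty$ with all other parameters fixed. By \eqref{eq:small}, the formal adjoint of $\nabla_a$ is $-\nabla_a+o(1)$. Also, the norm of $[\nabla_a,\sigma(D)]$ is $o(1)$ whenever $\beta=O(1)$ in Lemma \ref{lem:commutator}.

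Let $t_0<\cdots<t_\nu$ be equally spaced, with $t_0=(r/2)^{3/4}$ and $t_\nu=r^{3/4}$, and let $v_i=\nu^iv$. Let $\mu_i$ be the infimum of $\cE_r$ over the $(t_i,v_i)$-admissible functions of norm one. The monotonicity of $V$ gives $\cE_r\leq4\cE_{r/2}$, so
\begin{equation}\label{eq:chain}
 4(\kappa_0+1)\geq\mu_0\geq\mu_1\geq\cdots\geq\mu_\nu>\kappa_0+\eta.
\end{equation}
Fix $i$ with $\mu_i-\mu_{i+1}\leq4(\kappa_0+1)/\nu$. Set $\mu=\mu_{i+1}$ and $G'=G((t_i+t_{i+1})/2)$, and define
\[
 \cB(g,h)=(\nabla g,\nabla h)+((V-\mu)g,h),\qquad\norm{g}_*=\sup_{\norm{h}_S\leq1}|\cB(g,h)|.
\]
We abbreviate $\cB(g,g)$ to $\cB(g)$. The same notation applies to vector-valued functions $g=(g_k)$, for which $\norm{g}_*^2=\sum_k\norm{g_k}_*^2$. Our choice of $i$ leaves so much room that a near minimizer does not feel the constraints on its support.

\begin{lem}\label{lem:stationary}
Let $g$ be a sequence of Lipschitz functions with values in $\C^\ell$, where $\ell$ may depend on $\nu$. Suppose that
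\[
 \norm{g}_S=O(1),\quad\norm{g}_{L^{3/2}}=O(v_i^{1/6}),\quad\int_{\R^{2m+1}\setminus G'}|g|^2=o(1),\quad\cB(g)\leq o(1).
\]
Then $\norm{g}_*\to0$.
\end{lem}

\begin{proof}
Since $|\alpha_a|\leq Kr^{3/4}$ on $G(r^{3/4})$, there is $\theta\in C^\infty_0(G(t_{i+1}))$ with $0\leq\theta\leq1$, $\theta=1$ on $G'$, and $|\nabla\theta|\leq Kr^{1/4}=o(1)$. Let $\phi\in C^\infty_0\otimes\C^\ell$ satisfy $\norm{\phi}_S\leq1$, and let $h=|g+\phi|$. Choose a constant $C_0>\sup_\nu\norm{g}+1$, and set
\[
 c=C_0v_{i+1}^{-1/2},\qquad\tilde h=\theta\,(h-c)_+.
\]
By Chebyshev's inequality, $\tilde h$ is $(t_{i+1},v_{i+1})$-admissible, so $\cB(\tilde h)\geq0$. Since $\cE_r(\tilde h)\leq\cE_r(g+\phi)+o(1)$, it follows that
\[
 \cB(g+\phi)\geq-\mu\int(h^2-\tilde h^2)-o(1).
\]
At points of $G'$ where $|g|\geq\nu^{1/4}c$, we have $h^2-\tilde h^2\leq2ch\leq2\nu^{-1/4}|g|h$. Elsewhere we use $h^2\leq2|g|^2+2|\phi|^2$, and we note that
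\[
 \int_{\{|g|<\nu^{1/4}c\}}|g|^2\leq(\nu^{1/4}c)^{1/2}\int|g|^{3/2}=O(\nu^{-1/8}).
\]
Thus $\cB(g+\phi)\geq-2\mu\norm{\phi}^2-o(1)$, uniformly in $\phi$. Multiply $\phi$ by a complex number of modulus $\epsilon\leq1$ and suitable argument, and expand. Since $\cB(g)\leq o(1)$, we find that $2\epsilon\norm{g}_*\leq C\epsilon^2+o(1)$. As $\epsilon>0$ is arbitrary, the lemma follows.
\end{proof}

Next we find an approximate eigenfunction with essentially one positive frequency, whose modulus is also an approximate eigenfunction.

\begin{lem}\label{lem:ground}
There are sequences of positive numbers $\tau$ and $\delta$, with $\delta\to0$, and a sequence of Schwartz functions $f$ with $\norm{f}=1$, such that the Fourier transform of $f$ in $s$ is supported in $e^{-\delta}\tau\leq\xi\leq e^\delta\tau$ and
\begin{equation}\label{eq:ground}
 \norm{f}_*^2+\norm{\,|f|\,}_*^2+\int_{\R^{2m+1}\setminus G'}|f|^2\to0.
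\end{equation}
\end{lem}

\begin{proof}
Choose a smooth $(t_i,v_i)$-admissible $F$ with $\norm{F}=1$ and $\cE_r(F)\leq\mu_i+1/\nu$. Then $\cB(F)\leq o(1)$ and $\norm{F}_{L^{3/2}}\leq v_i^{1/6}$, so $\norm{F}_*\to0$ by Lemma \ref{lem:stationary}.

The low frequencies of $F$ are negligible. Indeed, let $F^\flat=\beta(r^2D)F$, where $\beta\in C^\infty_0(\R)$ equals $1$ on $[-1,1]$. The Euclidean gradient of $F^\flat$ has norm at most $Kr^{-2}$, and $\|F^\flat\|_{L^1}\leq Cv_i^{1/2}\leq Kr^{2n}$. Nash's inequality in $\R^{2n-1}$ gives
\[
 \|F^\flat\|^{2+4/(2n-1)}\leq Kr^{-4}\,r^{8n/(2n-1)}=o(1).
\]
Since $F$ is real, the frequencies $\xi\geq r^{-2}$ contribute $\frac12-o(1)$ to $\norm{F}^2$.

Fix $\delta>0$ for the moment. Take a real $\psi\in C^\infty_0(-1,1)$ with $\sum_{k\in\mathbb Z}\psi(t-k)^2=1$. For $k\geq0$, let $\tau_k=r^{-2}e^{k\delta}$. Let $\sigma_k(\xi)=\psi(\delta^{-1}\log(\xi/\tau_k))$ for $\xi>0$, and $\sigma_k(\xi)=0$ otherwise. Put $\sigma=(\sigma_0,\ldots,\sigma_{\ell-1})$ and $g=(g_k)=\sigma(D)F$. For large $\nu$ we can choose $\ell$ so that $\norm{g}^2\geq\frac13$.

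We have $|\sigma|+|\xi\sigma'|\leq C_\delta$, independently of $\ell$ and $r$. Hence $\sigma(D)$ and $\sigma(D)^*$ are uniformly bounded in the norms $\norm{\cdot}_S$, and
\[
 \cB(g,h)=\cB(F,\sigma(D)^*h)+o(1)\norm{h}_S.
\]
Therefore $\norm{g}_*\to0$. Mikhlin's theorem for Hilbert space valued multipliers, applied in $s$, gives $\norm{g}_{L^{3/2}}\leq C_\delta v_i^{1/6}$. The first absolute moment of the convolution kernel of $\sigma_k(D)$ is $C_\delta/\tau_k$. On each line on which $z$ is constant, $\supp F$ is at distance at least $r^{3/2}/K$ from the complement of $G'$. Thus the $L^2$ norm of $g_k$ outside $G'$ is at most $C_\delta Kr^{1/2}e^{-k\delta}$.

The function $g^\sharp=(|g_k|)$ satisfies $|g^\sharp|=|g|$ and $\cB(g^\sharp)\leq\cB(g)=o(1)$, so Lemma \ref{lem:stationary} applies to it. Altogether,
\[
 \sum_k\left(\norm{g_k}_*^2+\norm{\,|g_k|\,}_*^2+\int_{\R^{2m+1}\setminus G'}|g_k|^2\right)=o(1)\sum_k\norm{g_k}^2.
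\]
For a suitable $k$, depending on $\nu$, the function $f=g_k/\norm{g_k}$ satisfies \eqref{eq:ground}, and we take $\tau=\tau_k$. This holds for each fixed $\delta$, and hence also for a sequence $\delta$ that tends to zero slowly enough.
\end{proof}

Write $f_0=|f|$. Where $f\neq0$, write $f=f_0e^{i\vartheta}$; the derivatives of $\vartheta$ are well defined there. From \eqref{eq:ground} we get $\norm{f}_S=O(1)$ and
\begin{equation}\label{eq:current}
 \int_{\{f\neq0\}}f_0^2|\nabla\vartheta|^2=\cB(f)-\cB(f_0)\to0.
\end{equation}
So $\vartheta$ is nearly constant in the complex tangential directions, while $\partial_s\vartheta$ is close to $\tau$. We will deduce that the brackets of the $\nabla_a$ are negligible on the set where $f$ is concentrated. That set has no regularity, and we describe it by comparing $f$ with other functions.

A \emph{majorant} is a sequence $u$ of smooth positive functions with $\norm{u}_S=O(1)$. Sums of majorants are majorants. If $g$ is a sequence of smooth functions with $\norm{g}_S=O(1)$, then $(|g|^2+e^{-|z|^2-s^2})^{1/2}$ is a majorant that dominates $|g|$. Fix a smooth function $\beta_0:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For a majorant $u$ and $M\geq2$, let
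\[
 \chi_{u,M}=\beta_0\left(\frac{\log(u/f_0)}{\log M}\right),
\]
with value $0$ where $f=0$. This is a smooth function, supported in $\{u\leq Mf_0\}$. Parts (1) and (2) of the next lemma are versions of the classical ground state substitution.

\begin{lem}\label{lem:cutoff}
Let $u$ be a majorant, let $M\geq2$, and let $\chi=\chi_{u,M}$.
\begin{enumerate}
\item With $C_u$ independent of $M$,
\[
 \limsup\int\min\{u/f_0,M\}^2|\nabla f_0|^2\leq C_u,\qquad\limsup\norm{u\nabla\chi}\leq\frac{C_u}{\log M}.
\]
\item If $g\in C^\infty_0$, $\norm{g}_S=O(1)$, and $|g|\leq u$, then $\cB(\chi g)\geq-o(1)$.
\item Let $g$ be as in \textup{(2)}. Let $\gamma$ be a sequence of Schwartz functions, put $\gamma_1=D\gamma/\tau$, and suppose that $\norm{\gamma}_S+\norm{\gamma_1}_S=O(1)$ and $|\gamma_1|\leq u$. Then for all $a$ and $b$,
\[
 (\nabla_a\gamma,\nabla_b(\chi g))-(\nabla_b\gamma,\nabla_a(\chi g))\to0.
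\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $t=u/(f_0+u/M)$, so that $\frac12\min\{u/f_0,M\}\leq t\leq M$. We have
\[
 \nabla(tu)=(2t-t^2/M)\nabla u-t^2\nabla f_0,\qquad f_0tu\leq u^2.
\]
In particular $\norm{tu}_S=O(1)$, and so $\cB(f_0,tu)\to0$. It follows that
\[
 \norm{t\nabla f_0}^2\leq2\norm{t\nabla f_0}\norm{\nabla u}+C\norm{u}^2+o(1).
\]
This proves the first estimate. The second follows from it, since
\[
 u|\nabla\chi|\leq\frac{C}{\log M}\left(|\nabla u|+\min\{u/f_0,M\}|\nabla f_0|\right).
\]

For (2), let $h=\chi g/f_0$. Then $|h|\leq M$ and $\norm{f_0\nabla h}=O(1)$, so $\||h|^2f_0\|_S=O(1)$. Expanding the gradients, we obtain
\[
 \cB(\chi g)=\cB(f_0,|h|^2f_0)+\norm{f_0\nabla h}^2\geq-o(1).
\]

For (3), write $[\nabla_a,\nabla_b]=c\,\partial_s$, where $c$ is a real function. Integration by parts gives, for Schwartz functions $g_1$ and $g_2$,
\begin{equation}\label{eq:bracket}
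 (c\,\partial_sg_1,g_2)=(\nabla_ag_1,\nabla_bg_2)-(\nabla_bg_1,\nabla_ag_2)+o(1)\norm{g_1}_S\norm{g_2}_S.
\end{equation}
Thus we must show that $\tau\int cY\to0$, where $Y=\chi\gamma_1\bar g\in C^\infty_0(\{f\neq0\})$. On the support of $Y$ we have $u\leq Mf_0$, so
\[
 |Y|\leq Mf_0u\leq M^2f_0^2,\qquad|\nabla Y|\leq Mf_0\left(u|\nabla\chi|+|\nabla\gamma_1|+|\nabla g|\right).
\]
Hence $(|Y|+|\nabla Y|)/f_0$ is bounded in $L^2$, and $\norm{Y/f}_S+\|\bar Y/f\|_S=O(1)$. Since $c\,\partial_s\vartheta=\nabla_a\nabla_b\vartheta-\nabla_b\nabla_a\vartheta$, one integration by parts and \eqref{eq:current} give
\begin{equation}\label{eq:phase}
 \left|\int c\,(\partial_s\vartheta)Y\right|\leq C\int|\nabla\vartheta|\,(|Y|+|\nabla Y|)\to0.
\end{equation}
Let $e=(1-\tau/D)f$. Then
\[
 \partial_s\vartheta=\re(Df/f)=\tau+\re(De/f).
\]
We may write $e=\sigma(D)f$ with $\sigma(\xi)=(1-\tau/\xi)\beta(\delta^{-1}\log(\xi/\tau))$ for $\xi>0$ and $\sigma=0$ otherwise, where $\beta\in C^\infty_0(\R)$ equals $1$ on $[-1,1]$. Here $|\sigma|\leq C\delta$ and $|\xi\sigma'|\leq C$, so $\norm{e}_S\to0$. By \eqref{eq:bracket}, both $\int c(De)Y/f$ and $\int c(De)\bar Y/f$ tend to zero. Together with \eqref{eq:phase}, this shows that $\tau\int cY\to0$.
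\end{proof}

\section{The Doubling Property}\label{sec:doubling}

The sequences just constructed need not converge, so we pass to an ultraproduct (see, e.g., \cite{Hei80}). Fix a free ultrafilter on the indices $\nu$; limits in $\nu$ are now taken along it. Let $\cH$ be the space of sequences with $\norm{g}=O(1)$, modulo those with $\lim\norm{g}=0$. It is a Hilbert space with inner product $\lim(g,h)$. Define $\cS$ in the same way from the norms $\norm{\cdot}_S$. Each element of $\cS$ has a representative in $C^\infty_0$. The inclusion and the vector fields induce bounded operators $J,\nabla_a:\cS\to\cH$, and $g\mapsto(Jg,\nabla g)$ identifies $\cS$ isometrically with a closed subspace of $\cH^{2m+1}$. We keep the symbols $\mu$ and $\cB$ for the limits. By \eqref{eq:chain},
\begin{equation}\label{eq:mu}
 \kappa_0+\eta\leq\mu\leq4(\kappa_0+1).
\end{equation}

Call a bounded self-adjoint operator on $\cH$ \emph{compatible} if its componentwise action on $\cH^{2m+1}$ preserves $\cS$. Such an operator then acts on $\cS$, and it commutes with $J$ and $\nabla$. Multiplication by the function $\zeta$ from Lemma \ref{lem:boundary} is compatible. So is $\Psi=\psi_0(D/\tau)$, where $\psi_0\in C^\infty_0(0,\infty)$ is fixed, $0\leq\psi_0\leq1$, and $\psi_0=1$ near $1$. In both cases the reason is that the commutator with $\nabla$ is $o(1)$.

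We need a third compatible operator. For a majorant $u$, let $E_{u,M}$ be the orthogonal projection on $\cH$ given by multiplication by the indicator functions of the sets $\{u\leq Mf_0\}$. These projections increase with $M$ to a strong limit $E_u$. The majorants form a directed set, and $E_u$ decreases as $u$ increases. Let $E$ be the strong limit of this decreasing net. Since $E_{u,\sqrt M}\leq\chi_{u,M}\leq E_{u,M}$, the operators $\chi_{u,M}$ converge strongly to $E_u$. If $g\in\cS$ has a representative in $C^\infty_0$ with $|g|\leq u$, then Lemma \ref{lem:cutoff}(1) shows that
\begin{equation}\label{eq:approximation}
 \bigl(J(\chi_{u,M}g),\nabla(\chi_{u,M}g)\bigr)\to(E_uJg,E_u\nabla g)\quad\text{as }M\to\infty.
\end{equation}
Since $\cS$ is closed, the right-hand side belongs to $\cS$ for all sufficiently large $u$. Hence $E$ is compatible.

Let $\cH_0\subset\cH$ be the space of vectors fixed by $\zeta$, $\Psi$, and $E$, and let
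\[
 \cS_0=\cS\cap\cH_0^{2m+1}.
\]
Each compatible operator commutes with the orthogonal projection of $\cH^{2m+1}$ onto $\cS$. That projection therefore preserves $\cH_0^{2m+1}$, and it follows that the orthogonal projection $E_0$ of $\cH$ onto $\cH_0$ is compatible. Bounded functions of $z/r$ commute with $\zeta$, $\Psi$, and $E$, so they preserve $\cH_0$. Those that are smooth with bounded gradient also preserve $\cS_0$. From now on $J$ and $\nabla_a$ are regarded as operators from $\cS_0$ to $\cH_0$, and their adjoints are taken in this sense.

\begin{lem}\label{lem:limit}
The sequence $f$ defines an element of $\cS_0$ with $\norm{Jf}=1$. We have $\cB(f,g)=0$ and $\cB(g)\geq0$ for all $g\in\cS_0$. The operators $J$ and $\nabla_a$ satisfy the hypotheses of Lemma \ref{lem:identity}.
\end{lem}

\begin{proof}
By \eqref{eq:ground}, $\cB(f,g)=0$ for all $g\in\cS$. Clearly $\Psi f=f$. For a real cutoff $\phi$ we have the localization formula
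\begin{equation}\label{eq:localization}
 \cB(\phi f)=\re\cB(f,\phi^2f)+\norm{f\nabla\phi}^2.
\end{equation}
Take $\phi=1-\zeta$. Then $\norm{\phi f}\to0$ by \eqref{eq:ground}, and $\cB(\phi f)\to0$ by \eqref{eq:localization}. Hence $\norm{\phi f}_S\to0$, which means that $\zeta f=f$ in $\cS$. For every majorant $u$, Lemma \ref{lem:cutoff}(1) and \eqref{eq:current} give
\[
 \lim\int_{\{u>Mf_0\}}\left(|f|^2+|\nabla f|^2\right)\leq C_uM^{-2}.
\]
Thus $Ef=f$, and $f\in\cS_0$.

Now let $g,\gamma\in\cS_0$. Represent $g$ by functions in $C^\infty_0$. Since $\gamma=\Psi\gamma$, we may represent $\gamma$ by $\Psi$ applied to such functions, and then $\norm{D\gamma/\tau}_S=O(1)$. Choose a majorant $u\geq|g|+|D\gamma/\tau|$. Since $E\leq E_u$, \eqref{eq:approximation} shows that $\chi_{u,M}g\to g$ in $\cS$. Letting $M\to\infty$ in parts (2) and (3) of Lemma \ref{lem:cutoff}, we obtain
\[
 \cB(g)\geq0,\qquad(\nabla_a\gamma,\nabla_bg)=(\nabla_b\gamma,\nabla_ag).
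\]
The second statement is hypothesis (2) of Lemma \ref{lem:identity}. Hypothesis (1) follows from the definition of the norm and integration by parts. Hypothesis (4) holds with $T_\xi$ equal to multiplication by $\exp\bigl(\sum_j(\xi_j\bar z_j-\bar\xi_jz_j)/(2r)\bigr)$.

It remains to verify (3). Let $d=2r\dbar_b$, and let $d^\dagger=2r\dbar_b^*$ be its adjoint in $L^2$. They induce the operators $\sum_jd\bar z_j\wedge\bar Z_j$ and $-\sum_j\iota_jZ_j$ on $\cS\otimes\Lambda^q$. By \eqref{eq:flat_complex}, which used only (1) and (2), and the anticommutation relations for $\iota_j$ and $d\bar z_k\wedge{}$,
\begin{equation}\label{eq:bochner}
 (d\gamma,dh)+(d^\dagger\gamma,d^\dagger h)+(J\gamma,Jh)=(\gamma,h)_{\cS}\quad\text{for }\gamma,h\in\cS_0\otimes\Lambda^q.
\end{equation}

Let $b\in\cH_0\otimes\Lambda^{q-1}$, and choose a representative. For each $\nu$, the Riesz theorem gives a $(0,q)$-form $\omega\in\ker d\cap\dom d^\dagger$ such that
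\begin{equation}\label{eq:riesz}
 (d^\dagger\omega,d^\dagger h)+(\omega,h)=(b,d^\dagger h)
\end{equation}
for all $h\in\ker d\cap\dom d^\dagger$. Since $d^2=0$, we have $(\ker d)^\perp\subset\ker d^\dagger$, and so \eqref{eq:riesz} holds for all $h\in\dom d^\dagger$. Moreover, $\|d^\dagger\omega\|^2+\norm{\omega}^2\leq\norm{b}^2$. Here we use the maximal estimate: by Lemma \ref{lem:boundary} and density,
\[
 \norm{\Psi\zeta\omega}_S\leq C\left(\norm{d\omega}+\|d^\dagger\omega\|+\norm{\omega}\right)=O(1).
\]
We can therefore define $\gamma=E_0\Psi\zeta\omega\in\cS_0\otimes\Lambda^q$. The commutators of $\Psi\zeta$ with $d$ and $d^\dagger$ are $o(1)$, so in the limit $d\gamma=0$ and $d^\dagger\gamma=E_0\Psi\zeta d^\dagger\omega$. The self-adjoint operators $E_0$, $\Psi$, and $\zeta$ fix $\cH_0$. Thus \eqref{eq:bochner} and \eqref{eq:riesz} give $(\gamma,h)_\cS=(b,d^\dagger h)$ for all $h\in\cS_0\otimes\Lambda^q$. This says that $\gamma=-\sum_jd\bar z_j\wedge Z_j^*b$, and hence
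\[
 \sum_{j,k}d\bar z_k\wedge d\bar z_j\wedge\bar Z_kZ_j^*b=-d\gamma=0.
\]
Given $j\neq k$, there is a set $I$ of $q-1$ indices that contains neither $j$ nor $k$, because $q\leq m-1$. Taking $b=b_0\,d\bar z^I$ with $b_0\in\cH_0$ arbitrary, we obtain $\bar Z_kZ_j^*b_0=\bar Z_jZ_k^*b_0$.
\end{proof}

We can now compute $\mu$ by applying the annihilation operators $\nabla_a+\Phi_a$ to $f$. The commutation relation involved is the one that underlies the Bakry--\'Emery criterion \cite{BaEm85}. Lemma \ref{lem:identity} is what keeps the result inside $\cS_0$.

\begin{proof}[Proof of Proposition \ref{prop:doubling}]
Let $\tilde f=(1+\mu-V)f\in\cS_0$. The equation $\cB(f,\cdot)=0$ says that $f=J^*J\tilde f$. For $1\leq a\leq2m$, set $f_a=J^*\nabla_a\tilde f\in\cS_0$. By Lemmas \ref{lem:limit} and \ref{lem:identity},
\[
 Jf_a=-J\nabla_a^*J\tilde f=\nabla_aJ^*J\tilde f=\nabla_af.
\]
For $h\in\cS_0$, it follows that
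\[
 \cB(f_a,h)=(\nabla_a\tilde f,Jh)+((V-\mu-1)\nabla_af,Jh)=-(V_aJf,Jh).
\]
Using $\cB(f,\Phi_ah)=0$ and $\nabla_b^*J=-J^*\nabla_b$, we also find
\[
 \cB(\Phi_af,h)=-\Bigl((\Delta\Phi_a)Jf+2\sum_b\Phi_{ab}\nabla_bf,\,Jh\Bigr).
\]
Let $g_a=f_a+\Phi_af$. Since $V_a=2\sum_b\Phi_{ab}\Phi_b-\Delta\Phi_a$, the last two formulas add up to $\cB(g_a,h)=-2\sum_b(\Phi_{ab}Jg_b,Jh)$. Therefore
\[
 0\leq\sum_a\cB(g_a)=-2\sum_{a,b}(\Phi_{ab}Jg_b,Jg_a).
\]
The Hessian of $\Phi$ is positive definite, uniformly on bounded sets. Hence, for every fixed $R$, the indicator function of $\{|z/r|\leq R\}$ annihilates $Jg_a=\nabla_af+\Phi_aJf$.

No part of $f$ escapes to infinity. Indeed, let $\phi_R$ be a smooth function on $\R^{2m}$ that equals $0$ for $|x|\leq R/2$ and $1$ for $|x|\geq R$, with gradient at most $C/R$. Since $63m^2>4(\kappa_0+1)+1$, we have $V-\mu\geq1$ on $\supp\phi_R$ when $R$ is large. Then \eqref{eq:localization} gives $\norm{\phi_Rf}_\cS^2\leq\cB(\phi_Rf)\leq C/R^2$. Letting $R\to\infty$, we conclude that $Jg_a=0$. Finally,
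\begin{align*}
 0=\sum_a\norm{\nabla_af+\Phi_aJf}^2&=\norm{\nabla f}^2+\Bigl(\bigl(\textstyle\sum_a\Phi_a^2-\Delta\Phi\bigr)Jf,Jf\Bigr)\\
 &=\cB(f)+\mu-\kappa_0=\mu-\kappa_0.
\end{align*}
This contradicts \eqref{eq:mu}.
\end{proof}

\section{Finite Type and Subellipticity}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $C_1$ be the constant in Proposition \ref{prop:doubling} for $\eta=1$. Choose an integer $N\geq4n$ with $2^N\geq2C_1$. Let $p\in\Gamma$ satisfy $\type(p)>N$, and use the coordinates of Section \ref{sec:boundary}, in which $H_p=\{s=0\}$. We claim that $\Sigma$ is non-empty and that
\begin{equation}\label{eq:tangent}
 \dist((rz_0,0),\Sigma)=o(r)\quad\text{as }r\to0^+,\text{ for every }z_0\in\C^m.
\end{equation}

By the theorem of Bloom and Graham, there is a holomorphic function $h(z)=O(|z|^2)$ such that $\varphi(z,\re h)-\im h=O(|z|^{N+1})$. Put $\tilde s=s-\re h(z)$ and $\tilde\varphi(z,\tilde s)=\varphi(z,s)-\im h(z)$. Since $L_j$ annihilates $\tilde s-i\tilde\varphi$,
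\[
 L_j\tilde s=\frac{i\tilde\varphi_{z_j}}{1-i\tilde\varphi_{\tilde s}}=O(|z|^N+|\tilde s|).
\]
Choose a real $F_1\in C^\infty_0(\R^{2m})$ whose Rayleigh quotient for $-\Delta+V$ is less than $\kappa_0+\frac12$, and a real non-zero $F_2\in C^\infty_0(\R)$. On the support of $F_1(z/r)F_2(\tilde s/r^N)$ we have $\nabla(\tilde s/r^N)=O(r)$. For small $r$ this function is $(r^{3/4},r^N)$-admissible, and so
\begin{equation}\label{eq:start}
 \kappa(r,r^N)\leq\kappa_0+1\quad\text{for all sufficiently small }r.
\end{equation}

Fix $r\leq r_1$ and a large integer $l$. Start from \eqref{eq:start} at the scale $2^{-l}r$, and apply Proposition \ref{prop:doubling} with $\eta=1$ a total of $l$ times. After $j$ steps the scale is $2^{j-l}r$ and the measure is
\[
 C_1^j(2^{-l}r)^N\leq2^{-j}(2^{j-l}r)^N,
\]
so the restriction on $v$ is met at each step. We obtain $\kappa(r,2^{-l}r^N)\leq\kappa_0+1$. Since $l$ is arbitrary and $\kappa$ is non-increasing in $v$, it follows that $\kappa(r,v)\leq\kappa_0+1$ for all $v>0$ and $r\leq r_1$. One more application of the proposition gives
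\begin{equation}\label{eq:all_volumes}
 \kappa(r,v)\leq\kappa_0+\eta\quad\text{for all }v>0\text{ and }r\leq\min\{r_1,r_\eta\}.
\end{equation}

Fix $z_0$ and $\epsilon>0$, and let $Y_r=\{|z-rz_0|\leq\epsilon r,\ |s|\leq r^{3/2}\}$. By \eqref{eq:all_volumes}, for small $r$ and every $v>0$ there is a smooth $(r^{3/4},v)$-admissible $F$ with $\norm{F}=1$ and $\cE_r(F)\leq\kappa_0+2\eta$. Set
\[
 \tilde F(x)=\left(r^{2m}\int F(rx,s)^2\,ds\right)^{1/2}.
\]
Integration by parts in $s$ gives $\partial_{x_a}\tilde F^2=r^{2m}\int(2F\nabla_aF+r(\partial_s\alpha_a)F^2)\,ds$. By the Cauchy--Schwarz inequality, the Rayleigh quotient of the unit vector $\tilde F$ for $-\Delta+V$ is at most $\kappa_0+2\eta+Kr$. The eigenvalue $\kappa_0$ is simple and isolated, so $\tilde F$ is close in $L^2$ to a multiple of $e^{-\Phi}$ when $\eta$ and $r$ are small. Thus there is $c>0$ such that $\int_{Y_r}F^2\geq c$ for all small $r$, however small $v$ may be.

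Suppose that $Y_r\cap\Sigma=\emptyset$ for one such $r$. Then the $X_a$ satisfy the bracket condition near the compact set $Y_r$. By \eqref{eq:RS} below and Rellich's lemma, our functions $F$ form a precompact set in $L^2(Y_r)$. The measures of their supports tend to zero with $v$, so $\int_{Y_r}F^2\to0$, a contradiction. This proves \eqref{eq:tangent}.

Since $\Sigma$ is closed in $\Gamma$, \eqref{eq:tangent} implies that $p\in\Sigma$, which proves (1). Furthermore, \eqref{eq:tangent} now holds at every point of $\Sigma$. Nagumo's theorem (see \cite{Bre70}) states that a closed set $\Sigma$ is invariant under the forward flow of a Lipschitz vector field $T$ if $\dist(p+rT(p),\Sigma)=o(r)$ as $r\to0^+$ for every $p\in\Sigma$. Applying it to a section of $H$ and to its negative, we obtain (2).

For (3), consider the orbit of $p\in\Sigma$ under the flows in $\Gamma$ of sections of $H$. It lies in $\Sigma$ by (2). By Sussmann's theorem \cite{Sus73}, it is an immersed submanifold whose tangent spaces contain $H$. If its dimension is $2m$, then its tangent spaces are complex, so it is a complex hypersurface. Otherwise it is open in $\Gamma$. In that case it is Levi-flat, and it is foliated by complex hypersurfaces.
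\end{proof}

\begin{rem}
A maximal estimate for $\dbar_b$ on $(0,q)$-forms near $p$ also implies \eqref{eq:boundary}, since the metric of Section \ref{sec:boundary} agrees with the induced metric at $p$. Hence Theorem \ref{thm:local} remains valid for smooth real hypersurfaces on which $\dbar_b$ satisfies maximal estimates in some degree $1\leq q\leq n-2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Apply Theorem \ref{thm:local} with $\Gamma=\partial\Omega$. If the compact set $\Sigma$ were non-empty, the squared distance from the origin would attain a maximum on it. By part (3), this strictly plurisubharmonic function would then have a local maximum on a complex hypersurface, which is impossible. So $\Sigma=\emptyset$, and every point has type at most $N$.

The rest is standard. We show that maximal estimates give a subelliptic estimate of order $1/k$ if all points have type at most $k$. Near a boundary point, the theorem of Rothschild and Stein \cite{RoSt76} gives
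\begin{equation}\label{eq:RS}
 \norm{g}_{W^{1/k,2}(\R^{2m+1})}\leq K\left(\norm{Xg}+\norm{g}\right)
\end{equation}
for $g$ with small support, whenever brackets of length at most $k$ span. In the coordinates $(z,s,y)$ with $y=\im w-\varphi$, the $L_j$ are of type $(1,0)$ and tangent to the level sets of $y$. Apply \eqref{eq:maximal} to a frame obtained by orthonormalizing them, and integrate the square of \eqref{eq:RS} in $y$. This bounds the tangential Sobolev norm of order $1/k$ of $u$. Since $\partial_yu$ is a combination of $\partial u/\partial\bar w$ and $\partial_su$, we also control the tangential norm of order $1/k-1$ of $\partial_yu$. These two norms together dominate the $W^{1/k,2}$ norm. A partition of unity, interior ellipticity, and the density of smooth forms in $\dom\dbar\cap\dom\dbar^*$ \cite{Hor65} complete the proof.
\end{proof}

Once the type is known to be finite, it can be read from a Taylor polynomial.

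\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Hypothesis (2) implies \eqref{eq:cone} for some $A$. Harrington and Raich \cite[Section 2]{HaRa24} proved that maximal estimates hold on $(0,q)$-forms if, for some $\epsilon>0$,
\[
 \sum_{j\leq q}\lambda_j\geq\epsilon\sum_{\lambda_j<0}|\lambda_j|\qquad\text{and}\qquad\sum_{j\leq q}\lambda_j+\sum_{\lambda_j<0}|\lambda_j|\geq\epsilon\sum_j|\lambda_j|.
\]
Both inequalities follow from \eqref{eq:cone}. By Theorem \ref{thm:global}, every $p\in\partial\Omega$ has some finite type $t$. In view of the previous proof, it suffices to show that $t\leq2k$.

Straighten a complex hypersurface of maximal contact by a change of variables $w\mapsto w-h(z)$, where $h(z)=O(|z|^2)$. Then $\varphi(z,0)=P(z)+O(|z|^{t+1})$, where $P$ is a real homogeneous polynomial of degree $t$. It is not pluriharmonic, since otherwise the contact could be increased. At the point $(\epsilon z,0)$, the matrix \eqref{eq:levi} equals $\epsilon^{t-2}(P_{z_j\bar z_k}(z)+O(\epsilon))$. The Gram matrix of the $L_j$ in the original metric tends to the identity as $\epsilon\to0$. Therefore the complex Hessian of $P$ takes its values in the closed cone $\mathcal C$ of Hermitian matrices whose eigenvalues satisfy hypothesis (1), respectively (2).

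The cone $\mathcal C$ is invariant under unitary conjugation. It is convex, because $\lambda_1+\cdots+\lambda_q$ is a concave function of the matrix for every $q$, while $\lambda_m$ and $\sum|\lambda_j|$ are convex. Each non-zero element of $\mathcal C$ has positive trace. It follows that the average of $P$ over the unitary group is a non-zero polynomial whose complex Hessian lies in $\mathcal C$. This average must be $c|z|^{2l}$, with $t=2l$ and $c>0$. The eigenvalues of its complex Hessian are proportional to $1,\ldots,1,l$, where $1$ occurs $n-2\geq q$ times. In case (1) we obtain $qA\geq n-2+l$, and in case (2) we obtain $l\leq\Lambda$. In both cases $l\leq k$.
\end{proof}

\section{Examples}

We first show that the numbers in Theorem \ref{thm:sharp} cannot be improved.

\begin{prop}
Let $n\geq3$, let $k\geq1$ be an integer, and let
\[
 \Omega=\{(z,w)\in\C^{n-1}\times\C:|z|^{2k}+|w|^2<1\}.
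\]
Then $\Omega$ satisfies hypothesis \textup{(2)} of Theorem \ref{thm:sharp} with $\lfloor\Lambda\rfloor=k$. It has points of type $2k$, and it satisfies no subelliptic estimate of order greater than $1/(2k)$ on $(0,1)$-forms.
\end{prop}

\begin{proof}
Let $t=|z|^{2k}\in(0,1]$. The Levi-form has the eigenvalue $k|z|^{2k-2}$ on the vectors in $\C^{n-1}$ that are orthogonal to $z$. The remaining eigenvector is $(\bar wz/|z|,-k|z|^{2k-1})$, and its eigenvalue is $k|z|^{2k-2}$ multiplied by
\[
 \frac{k}{1-t+k^2t^{2-1/k}}.
\]
Since $t^2\leq t^{2-1/k}\leq t$, the denominator lies between $1-\frac{1}{4k^2}$ and $k^2$. So we may take $\Lambda=k/(1-\frac1{4k^2})<k+1$. The hyperplane $w=1$ has order of contact $2k$ at $(0,1)$. By Theorem \ref{thm:sharp} the type there is exactly $2k$, and by Catlin's theorem \cite{Cat83} the order of a subelliptic estimate cannot exceed the reciprocal of this order of contact.
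\end{proof}

Near $(0,1)$ the same domain satisfies \eqref{eq:cone} for every $A>(k+n-2)/q$. Thus the local bound $l\leq qA-n+2$ obtained in the proof of Theorem \ref{thm:sharp} is also sharp for every $q\leq n-2$.

Our last examples show that points of infinite type do occur in the local theorem, and that the restriction on the degree is necessary.

\begin{prop}
Let $n\geq3$, and use coordinates $(z,w)\in\C^{n-1}\times\C$.
\begin{enumerate}
\item Near the origin, the domain $\im w>(\re w)^2|z|^2$ admits maximal estimates on $(0,q)$-forms for every $q\geq1$, and $\Sigma=\{w=0\}$.
\item Near the origin, the domain $\im w>e^{-1/|z|^2}$ admits maximal estimates on $(0,n-1)$-forms. The origin has infinite type, but it lies on no complex hypersurface in the boundary.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) we have $a_j=O(s^2|z|)$, so the matrix \eqref{eq:levi} equals $s^2(\delta_{jk}+o(1))$ near the origin. The domain is therefore pseudoconvex with comparable eigenvalues, and the theorems of Derridj and Ben Moussa apply. It is strictly pseudoconvex where $s\neq0$, and the rest of the boundary is the complex hypersurface $w=0$.

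In (2) the function $e^{-1/|z|^2}$ is strictly plurisubharmonic for small $z\neq0$, and it vanishes to infinite order at $z=0$. So the Levi-form vanishes only on a real line. On a pseudoconvex domain, \eqref{eq:cone} holds trivially for $q=n-1$, and the maximal estimate follows.
\end{proof}

For the same reason, any smooth bounded convex domain whose boundary contains an open piece of a real hyperplane shows that Theorem \ref{thm:global} fails for $q=n-1$.

\end{document}
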